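# Almost sure incomplete learning in dynamic pricing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller who estimates a demand curve from her own sales may stop experimenting before she has found the best price. This is known to happen with positive probability. We show that in the standard model, with linear demand and normal errors, it happens with probability one. The first main result concerns a Bayesian seller with any nondegenerate normal prior and any discount factor below one. Her optimal prices converge and yield only finite information about the slope, and their limit almost surely misses an interior optimum. The second concerns greedy least squares pricing, which has linear regret almost surely for every decreasing linear demand curve with an interior optimum. The proofs treat the seller's estimate as a martingale, like that behind a parametric martingale posterior, and study its tail sums. We also give an extension to linear bandits on the ball.

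## 1 Introduction

### 1.1 Incomplete learning

In period $n$, a seller posts a price $p_n$ in $I=[p_L,p_U]$, where $0<p_L<p_U$, and observes the demand

$$Y_n=a-bp_n+\varepsilon_n .$$

The errors are independent centred normal variables with a common variance, which we set to one by a choice of units. The parameter $\theta=(a,b)^T$ is unknown. Expected revenue is $r(p,\theta)=p(a-bp)$, and $r^*(\theta)$ denotes its maximum over $I$. We call $\theta$ *interior* if $b>0$ and $p^*=a/(2b)$ lies in $(p_L,p_U)$. The regret is then

$$R_n=\sum_{i=1}^n\{r^*(\theta)-r(p_i,\theta)\}=b\sum_{i=1}^n(p_i-p^*)^2 .$$

Two policies are classical. The *greedy* or certainty equivalent policy posts the best price for the current least squares estimate. The *optimal* policy maximizes expected discounted revenue under a prior, and so experiments deliberately. The question for both is whether $p_n\to p^*$. Convergence of the prices does not decide it, since a slowly converging sequence can still reveal the slope.

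We show that the probability of convergence to an interior optimum is zero under both policies. For the optimal policy this holds for Lebesgue-almost every $\theta$. For the greedy policy it holds for every $\theta$, provided the initial estimate does not give $p^*$ exactly. Thus no finite sample of initial data, and no discount factor below one, gives the seller a chance of finding the optimal price.

Our approach has a parallel in the study of parametric martingale posteriors by Fong and Yiu (2024). They run a natural gradient recursion on data imputed from its own predictive. The estimate is then a martingale with a random limit, and the tail sum $V_N^2$ of its conditional variances measures how far it has still to move. Their steps have order $N^{-1}$ by design, so $V_N^2$ has order $N^{-1}$.

Least squares is a recursion of the same kind, with steps determined by the prices. We prove that a seller who was learning the truth would be driven to steps of order at most $N^{-1}$. Her tail sum would then be too small to account for her remaining uncertainty, which is a contradiction.

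### 1.2 Related works

Incomplete learning by an optimizing seller goes back to Rothschild (1974) and McLennan (1984), who treat two prices and two candidate demand curves respectively. General theory is developed by Easley and Kiefer (1988) and Aghion et al. (1991). Closest to our first result is Kiefer and Nyarko (1989), who study discounted control of a linear regression. They establish convergence of beliefs and actions, and point out that the limit belief need not be correct. Wieland (2000) investigates this possibility numerically, and Koenker (2019) argues that rapidly converging prices reveal only local features of demand.

Iterated least squares was studied by Anderson and Taylor (1976), and Lai and Robbins (1982) showed that it can fail with positive probability. Closest to our second result is den Boer and Zwart (2014), who prove failure with positive probability for the pricing model above. Related results appear in Harrison et al. (2012) and Keskin and Zeevi (2018), while Keskin and Zeevi (2014) restore learning by forcing price dispersion. Slivkins et al. (2025) characterize the finite structured bandits in which a greedy algorithm fails, again with a positive and possibly very small probability. To our knowledge, it has remained open whether either pricing policy can succeed with positive probability in the normal linear model.

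Predictive resampling is due to Fong et al. (2023). Analysing an adaptive controller under a Bayesian law is an idea of Sternby (1977) and Kumar (1990), and our return to a fixed parameter uses the mixture likelihood ratio of Robbins and Siegmund (1970). Aletti et al. (2009) exclude atoms by means of a conditional limit theorem for tail sums. We do the same, with a perpetuity (Vervaat, 1979) in place of their normal limit.

## 2 Methodology

Let $\mathcal F_n=\sigma(Y_1,\ldots,Y_n)$. A policy chooses an $\mathcal F_n$-measurable price $p_{n+1}\in I$. Write $x(p)=(1,-p)^T$ and $x_n=x(p_n)$. Starting from a vector $\theta_0$ and a positive definite matrix $J_0$, define $\theta_n=(a_n,b_n)^T$ by

$$J_{n+1}=J_n+x_{n+1}x_{n+1}^T,\qquad \theta_{n+1}=\theta_n+J_{n+1}^{-1}x_{n+1}e_{n+1},\qquad e_{n+1}=Y_{n+1}-x_{n+1}^T\theta_n. \tag{1}$$

The increment is the score preconditioned by the inverse information. The recursion gives the posterior mean under the prior $\mathcal N(\theta_0,J_0^{-1})$. It also gives ordinary least squares, if we condition on initial data at two or more distinct prices and compute $(\theta_0,J_0)$ from them. A policy is greedy if $p_{n+1}$ maximizes $r(\cdot,\theta_n)$ on $I$.

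It is convenient to write

$$J_n=\begin{pmatrix}t_n&-t_nm_n\\-t_nm_n&t_nm_n^2+S_n\end{pmatrix},\qquad d_n=a_n-b_nm_n,\qquad u_n=p_{n+1}-m_n .$$

Here $t_n=t_0+n$ is the sample size, $m_n$ and $d_n$ are the mean price and mean demand, and $S_n$ is the information about the slope. From (1),

$$m_{n+1}=m_n+\frac{u_n}{t_{n+1}},\qquad S_{n+1}=S_n+\frac{t_nu_n^2}{t_{n+1}},\qquad t_{n+1}d_{n+1}=t_nd_n+Y_{n+1}, \tag{2}$$

and $b_{n+1}=b_n-w_ne_{n+1}$ with $w_n=t_nu_n/(t_{n+1}S_{n+1})$. For real $p,p'$,

$$x(p)^TJ_n^{-1}x(p')=\frac1{t_n}+\frac{(p-m_n)(p'-m_n)}{S_n},\qquad (0,1)J_n^{-1}x(p)=-\frac{p-m_n}{S_n}. \tag{3}$$

The sequence $m_n$ is bounded, and $S_n$ increases to a limit $S_\infty\le\infty$. If $S_\infty=\infty$, then $J_n^{-1}\to0$. If $S_\infty<\infty$, then $\sum u_n^2<\infty$, so (2) and the Cauchy–Schwarz inequality show that $m_n$ and $p_n$ have a common limit $p_\infty$.

We now impute the demands by predictive resampling:

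$$e_{n+1}\mid\mathcal F_n\sim\mathcal N(0,1+h_n),\qquad h_n=x_{n+1}^TJ_n^{-1}x_{n+1}=t_n^{-1}+u_n^2/S_n .$$

Let $Q$ be the resulting law. Under $Q$, the estimate $\theta_n$ is a martingale whose increments have conditional covariance $J_n^{-1}-J_{n+1}^{-1}$. It is bounded in $L_2$ and converges to some $\theta_\infty$.

The plug-in predictive would omit $h_n$. We retain it so that $Q$ is exactly the marginal law of the data when $\theta\sim\mathcal N(\theta_0,J_0^{-1})$, and we extend $Q$ to include this $\theta$. Martingale convergence for conditional characteristic functions gives

$$\theta\mid\mathcal F_\infty\sim\mathcal N\big(\theta_\infty,\ \textstyle\lim_nJ_n^{-1}\big). \tag{4}$$

The law of the data at a fixed parameter is denoted by $P_\theta$.

## 3 Incomplete learning under optimal pricing

### 3.1 Predictive asymptotics

In this section all expectations are under $Q$. We ask only that the seller never expects to do better by freezing her price.

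**Assumption 1.** *There is $\rho\in[0,1)$ such that, almost surely for every $n$,*

$$\sum_{j=0}^\infty\rho^jE\{r(p_{n+j+1},\theta_{n+j})\mid\mathcal F_n\}\ge\frac{r^*(\theta_n)}{1-\rho}.$$

A greedy policy satisfies this with $\rho=0$. For $0<\rho<1$, so does any policy that maximizes $E\sum_n\rho^np_{n+1}Y_{n+1}$. Indeed, the right side is the value of posting the current greedy price forever, and switching to that price wherever the inequality failed would improve the policy.

Following Fong and Yiu (2024), consider the tail sum of conditional variances of the slope estimate,

$$V_N^2=\sum_{n\ge N}E\{(b_{n+1}-b_n)^2\mid\mathcal F_n\}=\frac1{S_N}-\frac1{S_\infty}\le\sum_{n\ge N}\frac{u_n^2}{S_n^2}. \tag{5}$$

Learning is complete when $V_N^2$ equals the whole posterior variance $1/S_N$. If the prices converge then $S_N=o(N)$, so complete learning requires $NV_N^2\to\infty$. To exclude this, we will show that $u_n/S_n=O(n^{-1})$.

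### 3.2 A multiplicative recursion

For $b_n\ne0$, let $g_n=a_n/(2b_n)$ and

$$v_n=x(2g_n)^TJ_n^{-1}x(g_n)=\frac1{t_n}+\frac{(2g_n-m_n)(g_n-m_n)}{S_n}. \tag{6}$$

This is the posterior covariance of marginal revenue and mean demand at the price $g_n$. If $v_n=0$, an observation at $g_n$ leaves $g_n$ unchanged. We work with the rescaled quantity

$$M_n=\theta_n^TDJ_n\theta_n,\qquad D=\operatorname{diag}(1/2,1),$$

which equals $b_n^2t_nS_nv_n$ when $b_n\neq0$.

**Lemma 1.** *Suppose $b_n\ne0$ and let $\Delta_n=p_{n+1}-g_n$. Then*

$$M_{n+1}=M_n(1+\alpha_ne_{n+1}+\beta_ne_{n+1}^2)+\Delta_n(c_0+c_1e_{n+1}+c_2e_{n+1}^2), \tag{7}$$

*where*

$$\alpha_n=\frac{m_{n+1}}{2b_nS_{n+1}},\qquad \beta_n=\frac1{2b_n^2t_{n+1}S_{n+1}},$$

$$c_0=-b_n(a_n-b_np_{n+1}),\qquad c_1=\frac{m_{n+1}t_nd_n}{2S_{n+1}}-2b_n,\qquad c_2=\frac{t_n(2p_{n+1}+2g_n-3m_n)}{2t_{n+1}S_{n+1}} .$$

The proof is in Appendix B. At an interior greedy price we have $\Delta_n=0$, so $M_n$ is simply multiplied by a factor whose mean is close to one. For a forward-looking seller we must also control $\Delta_n$.

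Given $K\ge1$, call the time $n$ *$K$-regular* if

$$t_n\ge1,\quad K^{-1}\le b_n\le K,\quad g_n\in(p_L,p_U),\quad |m_n-g_n|\le p_L/2,\quad S_n\ge\bar S .$$

Here $\bar S\ge1$ is a sufficiently large constant. It depends only on $(K,\rho,I)$, as do the positive constants $c,C$ in the next two propositions. At a regular time, $m_n$, $m_{n+1}$ and $2g_n-m_n$ are all at least $p_L/2$. In particular, (6) gives

$$|g_n-m_n|\le CS_n(|v_n|+t_n^{-1})\le C(|M_n|+S_n)/t_n. \tag{8}$$

**Proposition 1.** *Under Assumption 1, at $K$-regular times, $|\Delta_n|\le C(|v_n|+t_n^{-4})$.*

Deliberate experimentation therefore dies out together with $v_n$. This is enough to preserve the multiplicative structure.

**Proposition 2.** *Under Assumption 1, at $K$-regular times,*

$$E(|M_{n+1}|^{1/2}\mid\mathcal F_n)\le|M_n|^{1/2}\exp(-cS_n^{-2}+Ct_n^{-2})+Ct_n^{-3/2}.$$

*For a greedy policy the last term can be omitted.*

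Both propositions are proved in Appendix C.

### 3.3 Main theorem

**Theorem 1.** *Under Assumption 1, $Q$-almost surely, $S_\infty<\infty$, the prices converge to a limit $p_\infty$, and the limiting posterior of $b$ is the nondegenerate law $\mathcal N(b_\infty,1/S_\infty)$. For Lebesgue-almost every interior $\theta$, we have $P_\theta$-almost surely*

$$p_\infty\ne p^*,\qquad R_n/n\to b(p_\infty-p^*)^2>0 .$$

*Proof.* Work on the event $\{S_\infty=\infty\}$, where $\theta_n\to\theta$ by (4). Since $r^*$ is Lipschitz, Assumption 1 gives

$$r^*(\theta_n)-r(p_{n+1},\theta_n)\le\sum_{j\ge1}\rho^jE\{r^*(\theta_{n+j})-r^*(\theta_n)\mid\mathcal F_n\}\le C(\operatorname{tr}J_n^{-1})^{1/2}\to0 .$$

Almost surely $r(\cdot,\theta)$ has a unique maximizer on $I$, so $p_n$ and $m_n$ converge to it. Hence $u_n\to0$ and $S_n=o(n)$.

Suppose that $\theta$ is interior. Then for some $K$ all large times are $K$-regular. By Proposition 2 and the almost supermartingale theorem (Theorem A.1), $M_n$ is bounded. Proposition 1 and (8) give $u_n=O(S_n/n)$. It follows from (5) that $1/S_N=V_N^2=O(N^{-1})$, which contradicts $S_N=o(N)$. Appendix D gives a contradiction when the maximizer is an endpoint. Thus $Q(S_\infty=\infty)=0$.

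The prices therefore converge, and (4) gives the limiting posterior. By (3) and (4), the marginal revenue $a-2bp_\infty$ is normal given $\mathcal F_\infty$, with variance $p_\infty^2/S_\infty>0$. It is almost surely nonzero. The final statement follows from Fubini's theorem, as the prior has a positive density. ∎

## 4 Incomplete learning at every parameter

### 4.1 Frequentist asymptotics

Theorem 1 leaves an unspecified null set of parameters, which might contain any given demand curve. For greedy policies we now remove it. Throughout this section the policy is greedy, $\theta^*=(a^*,b^*)^T$ is fixed, and $P=P_{\theta^*}$. Put

$$z_n=b_n-b^*,\qquad \eta_n=d_n-(a^*-b^*m_n)=t_n^{-1}\Big(t_0\eta_0+\sum_{i\le n}\varepsilon_i\Big).$$

Under $P$ the innovations have a drift:

$$e_{n+1}=\varepsilon_{n+1}+\delta_n,\qquad \delta_n=x_{n+1}^T(\theta^*-\theta_n)=z_nu_n-\eta_n. \tag{9}$$

Let $\chi_n=(\theta_n-\theta^*)^TJ_n(\theta_n-\theta^*)=t_n\eta_n^2+S_nz_n^2$. By Bayes' formula, the density of $Q$ with respect to $P$ on $\mathcal F_n$ is the ratio of the prior and posterior densities at $\theta^*$, namely

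$$L_n=\Big(\frac{t_0S_0}{t_nS_n}\Big)^{1/2}e^{(\chi_n-\chi_0)/2}. \tag{10}$$

**Lemma 2.** *If $W_n$ is a nonnegative $Q$-supermartingale, then $\sup_nW_nL_n<\infty$ $P$-almost surely. In particular, $P$-almost surely,*

$$\chi_n=O(\log n),\qquad \|\theta_n-\theta^*\|^2=O(S_n^{-1}\log n). \tag{11}$$

*Proof.* The product $W_nL_n$ is a nonnegative $P$-supermartingale. For (11), take $W_n=1$ and use $S_n=O(n)$. ∎

The bound (11) is also a special case of Lai and Wei (1982).

### 4.2 Tail sums and the limiting price

A normal limiting posterior says nothing about one prescribed parameter value. To show that $p_\infty$ avoids a prescribed price, we study the tail of the price sequence itself. For $s>0$ and $\varepsilon\sim\mathcal N(0,1)$, let $\Lambda(s)=E\log|1+s\varepsilon|$. Define

$$A=\{S_\infty<\infty,\ \ p_L<p_\infty<p_U,\ \ a^*-b^*p_\infty>0,\ \ (p_n)\text{ is not eventually constant}\}.$$

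**Theorem 2.** *Almost surely on $A$, the estimate $b_n$ has a positive limit $b_\infty$, and*

$$\limsup_{n\to\infty}\frac1n\log|p_n-p_\infty|\le\Lambda(s_\infty)<0,\qquad s_\infty=\frac{p_\infty}{2b_\infty S_\infty}.$$

*Moreover, $P(A\cap\{p_\infty=\pi\})=0$ for every price $\pi$.*

*Proof.* We give the outline here and the details in Appendix E. On $A$, Lemma 1 makes $\log|M_n|$ approximately a random walk with drift $\Lambda(s_\infty)$, and we show that this drift must be negative. The remaining movement of the price after time $N$ is a tail sum. After division by an $\mathcal F_N$-measurable scale, it is approximated by a perpetuity driven by the future errors. The perpetuity has no atoms, so the limit cannot be predicted exactly. ∎

### 4.3 Main theorem

**Assumption 2.** *The parameter $\theta^*$ is interior, with optimal price $p^*$, and $a_0\ne2b_0p^*$.*

The second condition holds almost surely for an initial least squares estimate. It cannot be dropped: if $b_0>0$, $g_0=p^*$ and $v_0=0$, the price remains $p^*$ for as long as $b_n$ remains positive.

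**Theorem 3.** *Under Assumption 2, the mean price $m_n$ of a greedy policy converges $P$-almost surely to a limit different from $p^*$. Consequently,*

$$P(p_n\to p^*)=P(\theta_n\to\theta^*)=0,\qquad P\Big(\liminf_{n\to\infty}R_n/n>0\Big)=1 .$$

*Proof.* Appendix F establishes three facts:

1. The sequence $m_n$ converges almost surely (Lemma F.1).
2. If its limit is $p^*$ and $S_\infty=\infty$, then $\theta_n\to\theta^*$ almost surely (Lemma F.2).
3. The event $\{\theta_n\to\theta^*,S_\infty=\infty\}$ is null (Lemma F.3).

It remains to exclude $\{S_\infty<\infty,\ p_\infty=p^*\}$. Given $\mathcal F_n$, the quantity $a_{n+1}-2b_{n+1}p^*$ either equals $a_n-2b_np^*$ or has a nondegenerate normal law. By Assumption 2 it almost surely never vanishes, so $p^*$ is never posted. The remaining event is thus contained in $A\cap\{p_\infty=p^*\}$ up to a null set, and Theorem 2 applies.

Finally, Jensen's inequality gives $\liminf R_n/n\ge b^*(\lim m_n-p^*)^2$. ∎

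## 5 Extension to linear bandits

The same mechanism operates in higher dimensions. Let $Y_n=x_n^T\theta+\varepsilon_n$ be a reward, where $\theta\in\mathbb R^k$, $k\ge2$, and the action $x_n$ lies in the unit ball. Define $\theta_n$, $J_n$ and $Q$ as before, with $\theta_0\ne0$. The greedy action is $x_{n+1}=\theta_n/\|\theta_n\|$.

**Theorem 4.** *The smallest eigenvalue of $J_n$ is $Q$-almost surely bounded. For Lebesgue-almost every $\theta$, we have $P_\theta(x_n\to\theta/\|\theta\|)=0$.*

The proof is in Appendix G. The role of $M_n$ is played by the component of $\theta_n$ in the least informed direction.

## 6 Discussion

We have shown that incomplete learning has probability one in the normal linear pricing model, for both greedy and optimal sellers. The results do not bound the size of the final error, which may be very small for a patient seller or an informative prior. It would be useful to know how $S_\infty$ grows as $\rho\to1$. For forward-looking sellers we have not removed the null set in Theorem 1. Other priors and error laws also remain to be treated, although Lemma 1 is algebraic and holds for arbitrary errors.

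## Appendix A: Prerequisites

Constants $c,C$ may change from line to line. In almost sure asymptotic statements, the constant implicit in $O(\cdot)$ may depend on the sample path.

**Theorem A.1** (Robbins and Siegmund, 1971). *Let $X_n,A_n,B_n,C_n$ be nonnegative and adapted, with $X_n$ integrable. Consider the event on which $\sum(A_n+B_n)<\infty$ and*

$$E(X_{n+1}\mid\mathcal F_n)\le(1+A_n)X_n+B_n-C_n\quad\text{for all large }n.$$

*Almost surely on this event, $X_n$ has a finite limit and $\sum C_n<\infty$.*

The usual statement assumes the inequality for every $n$. This form follows by adding any excess to $B_n$.

**Theorem A.2** (Lacey and Philipp, 1990). *For independent standard normal $\varepsilon_i$, almost surely for every $y$,*

$$\frac1{\log n}\sum_{i\le n}\frac1i\,\mathbf 1\{\varepsilon_1+\cdots+\varepsilon_i>y\,i^{1/2}\}\to1-\Phi(y).$$

We need two elementary inequalities. First,

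$$|1+y|^{1/2}\le1+y/2-y^2/8+C|y|^3\qquad(y\in\mathbb R), \tag{A.1}$$

by Taylor's theorem for $|y|\le1/2$ and by comparison of growth otherwise.

Second, let $\ell$ be an $\mathcal F_n$-measurable vector. Under $Q$, the martingale $j\mapsto\ell^T\theta_{n+j}$ has predictable quadratic variation

$$\ell^T(J_n^{-1}-J_{n+j}^{-1})\ell\le\sum_{i=0}^{j-1}(\ell^TJ_n^{-1}x_{n+i+1})^2. \tag{A.2}$$

This follows from $J^{-1}-(J+B)^{-1}\preceq J^{-1}BJ^{-1}$ for $J\succ0$ and $B\succeq0$.

## Appendix B: Proof of Lemma 1

Drop the index $n$ and use primes for time $n+1$. Write $p,x,e$ for $p_{n+1},x_{n+1},e_{n+1}$, and let $\hat y=a-bp$ and $\psi=J'^{-1}x$. We have

$$\theta'=\theta+\psi e,\qquad J'\theta'=J\theta+x(\hat y+e)=J'\theta+xe,\qquad \theta^TDx=-b\Delta .$$

Hence

$$M'=M-b\Delta\hat y+e(\psi^TDJ'\theta-b\Delta)+e^2\psi^TDx. \tag{B.1}$$

For the quadratic term, use $Dx=x(2p)/2$ and $\psi=J^{-1}x/(1+h)$, where $1+h=t'S'/(tS)$. By (3),

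$$\psi^TDx=\frac{tS}{2t'S'}\Big\{v+\frac{\Delta(2p+2g-3m)}{S}\Big\}=\beta M+c_2\Delta .$$

For the linear term, note that $\psi^TJ'\theta=\hat y$. The second coordinates of $\psi$ and $J'\theta$ are $-(p-m')/S'$ and $S'b-t'm'(a-bm')$. Therefore

$$\psi^TDJ'\theta=\frac{\hat y}2-\frac{p-m'}{2S'}\{S'b-t'm'(a-bm')\}=-b\Delta+\alpha\{b^2S'+t'b(p-m')(a-bm')\}.$$

Since $b(p-m')=a/2-bm'+b\Delta$, the last expression in braces equals

$$\theta^TDJ'\theta+b\Delta t'(a-bm')=(M-b\Delta\hat y)+b\Delta(td+\hat y)=M+b\Delta td .$$

The coefficient of $e$ in (B.1) is thus $\alpha M+c_1\Delta$. ∎

## Appendix C: Proofs of Propositions 1 and 2

### C.1 Proposition 1

Condition on $\mathcal F_n$ at a regular time, and drop the index $n$ from $b,g,m,t,S,v$. Put

$$U_j=p_{n+j+1}-g,\qquad \gamma_j=a_{n+j}-2b_{n+j}g,\qquad T=\sum_{j\ge0}\rho^jEU_j^2<\infty .$$

Then $r(p_{n+j+1},\theta_{n+j})-r(g,\theta_{n+j})=\gamma_jU_j-b_{n+j}U_j^2$. As $Er(g,\theta_{n+j})=r^*(\theta_n)$, Assumption 1 becomes

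$$\sum_j\rho^jE(b_{n+j}U_j^2)\le\sum_j\rho^jE(\gamma_jU_j). \tag{C.1}$$

We bound the right side first. The martingale $\gamma_j$ starts at zero, and (3) gives

$$x(2g)^TJ_n^{-1}x_{n+i+1}=v+(2g-m)U_i/S .$$

By (A.2), $E\gamma_j^2\le2jv^2+CS^{-2}\sum_{i<j}EU_i^2$. Using $\gamma_jU_j\le bU_j^2/4+\gamma_j^2/b$, the right side of (C.1) is at most

$$bT/4+C(v^2+T/S^2). \tag{C.2}$$

For the left side, we must allow for $b_{n+j}$ becoming small or negative. Since $U_j$ is bounded and $b\ge1/K$,

$$b_{n+j}U_j^2\ge bU_j^2/2-C(b/2-b_{n+j})^+\ge bU_j^2/2-C(b_{n+j}-b)^8 .$$

Let $H_j$ be the predictable quadratic variation of $b_{n+j}-b$, and put $\omega=|g-m|/S$. We have $H_j\le1/S\le1$. Together with (A.2) and (3), this gives

$$H_j\le2j\omega^2+\min\Big(1,\ 2S^{-2}\sum_{i<j}U_i^2\Big).$$

The increments are conditionally normal, so their conditional eighth moments sum to at most $105H_j^4$. The Burkholder–Rosenthal inequality yields

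$$E(b_{n+j}-b)^8\le CEH_j^4\le Cj^4\omega^8+CS^{-2}\sum_{i<j}EU_i^2 .$$

By (8) and the boundedness of $v$, we have $\omega^8\le C(v^2+t^{-8})$. The left side of (C.1) is therefore at least

$$bT/2-C(v^2+t^{-8}+T/S^2).$$

Compare this with (C.2), and take $\bar S$ large enough to absorb the terms $T/S^2$. We obtain $\Delta_n^2\le T\le C(v^2+t^{-8})$. ∎

### C.2 Proposition 2

At a regular time,

$$c/S\le\alpha\le C/S,\qquad \beta\le C/(tS),\qquad |c_0|+|c_2|\le C,\qquad |c_1|\le C(1+t/S).$$

By Proposition 1, we can write $\Delta=\Delta'+\Delta''$ with $\mathcal F_n$-measurable terms satisfying $|\Delta'|\le C|M|/(tS)$ and $|\Delta''|\le Ct^{-4}$. Then (7) takes the form

$$M_{n+1}=M(1+y)+\zeta',\qquad y=\tilde\alpha e+\zeta,$$

where $\tilde\alpha$ is $\mathcal F_n$-measurable and

$$|\tilde\alpha-\alpha|\le CS^{-2},\qquad|\zeta|\le C(1+e^2)/(tS),\qquad|\zeta'|\le Ct^{-3}(1+e^2).$$

For a greedy policy, $\zeta'=0$.

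Conditionally, $e\sim\mathcal N(0,1+h)$ with $h$ bounded. For large $\bar S$ it follows that

$$Ey\le C/(tS),\qquad Ey^2\ge c/S^2-C/(tS),\qquad E|y|^3\le C/S^3 .$$

By (A.1),

$$E|1+y|^{1/2}\le1-\frac c{S^2}+\frac C{tS}+\frac C{S^3}\le\exp(-c'S^{-2}+C't^{-2}),$$

where the last step uses Young's inequality and a further increase of $\bar S$. Subadditivity of the square root completes the proof. ∎

## Appendix D: The boundary case of Theorem 1

Suppose that $S_\infty=\infty$ and the maximizer $p^*$ of $r(\cdot,\theta)$ is an endpoint of $I$. We already know that $\theta_n\to\theta$ and $m_n\to p^*$.

We have $r(p^*,\theta)-r(p,\theta)=(p^*-p)\{a-b(p^*+p)\}$. For $\theta$ outside finitely many lines, the factor in braces has no zero on $I$. Hence there is a rational $\kappa>0$ such that, for all large $n$,

$$r(p^*,\theta_n)-r(p,\theta_n)\ge\kappa|p-p^*|\qquad(p\in I). \tag{D.1}$$

Fix the endpoint and $\kappa$, so that (D.1) is an $\mathcal F_n$-measurable condition. Condition on $\mathcal F_n$ where it holds. Put $U_j=p_{n+j+1}-p^*$ and $T=\sum_j\rho^jE|U_j|$. Then

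$$\begin{aligned}r(p_{n+j+1},\theta_{n+j})-r(p^*,\theta_{n+j})&\le-\kappa|U_j|+C\|\theta_{n+j}-\theta_n\|\,|U_j|\\&\le-\kappa|U_j|/2+C\|\theta_{n+j}-\theta_n\|^2 .\end{aligned}$$

Assumption 1, (A.2) and (3) give

$$T\le C\sum_j\rho^jE\|\theta_{n+j}-\theta_n\|^2\le C\{t_n^{-2}+(m_n-p^*)^2/S_n^2+T/S_n^2\}.$$

Let $y_n=1+t_n|m_n-p^*|$. For large $S_n$ we deduce that $|p_{n+1}-p^*|\le T\le Cy_n^2/t_n^2$.

By (2), $y_{n+1}\le y_n+Cy_n^2/t_n^2$, and so $1/y_{n+1}\ge1/y_n-C/t_n^2$. Thus $\inf_{n\ge N}1/y_n\ge1/y_N-C/N$. This is positive for large $N$ because $y_N=o(N)$. Hence $y_n$ is bounded and $u_n=O(n^{-1})$, which contradicts $S_\infty=\infty$. ∎

## Appendix E: Proof of Theorem 2

### E.1 The growth rate

**Lemma E.1.** *The function $\Lambda$ is smooth on $(0,\infty)$. There is $s_c>0$ such that $\Lambda<0$ on $(0,s_c)$ and $\Lambda>0$ on $(s_c,\infty)$.*

*Proof.* Write $\Lambda(1/\mu)=f(\mu)-\log\mu$, where $f(\mu)=E\log|\varepsilon+\mu|$ is smooth. Its derivative is the principal value $F(\mu)=\mathrm{p.v.}\int y^{-1}\phi(y-\mu)\,dy$, with $\phi$ the standard normal density. Differentiation gives $F'=1-\mu F$, and $F(0)=0$. Hence

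$$F(\mu)=e^{-\mu^2/2}\int_0^\mu e^{y^2/2}\,dy,$$

which is positive for $\mu>0$ and tends to zero at infinity.

At a positive zero of $F'$ we have $F''=-F<0$, so $F'$ changes sign exactly once on $(0,\infty)$. The derivative of $\Lambda(1/\mu)$ is $-F'(\mu)/\mu$. Thus $\Lambda(1/\mu)$ first decreases strictly from $+\infty$ and then increases strictly to $\Lambda(0+)=0$. ∎

On $A$, the greedy price is eventually interior, so $a_n=2b_np_{n+1}$ and

$$b_n=\frac{d_n}{2p_{n+1}-m_n}=\frac{a^*-b^*m_n+\eta_n}{m_n+2u_n}. \tag{E.1}$$

Hence $b_n\to b_\infty>0$ and $\Delta_n=0$ eventually. If $M_n=0$ at such a late time, then $g_{n+1}=g_n$ and $M_{n+1}=0$, so the price is constant from then on. Therefore $M_n\ne0$ for all large $n$ on $A$. Also $\alpha_n\to s_\infty$, $\beta_n=O(n^{-1})$, $\delta_n\to0$ and $M_n=O(n)$.

For large $n$ we may factorize

$$1+\alpha_ne+\beta_ne^2=(1+\alpha_n'e)(1+\beta_n'e),$$

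with real $\beta_n'=O(n^{-1})$ and $\alpha_n'=\alpha_n-\beta_n'$. Put $s_n=\alpha_n'/(1+\alpha_n'\delta_n)$, taking $s_n=1$ when this is undefined or not positive. Then $s_n$ is $\mathcal F_n$-measurable. On $A$, we have $s_n=\alpha_n+O(|\delta_n|+n^{-1})$, and (7) and (9) give

$$\log|M_{n+1}|-\log|M_n|=\Lambda(s_n)+\xi(s_n,\varepsilon_{n+1})+O(|\delta_n|+n^{-1}\log n). \tag{E.2}$$

Here $\xi(s,\varepsilon)=\log|1+s\varepsilon|-\Lambda(s)$ is centred, and is continuous in $s>0$ as an element of $L_2$. By the strong law for martingales,

$$n^{-1}\log|M_n|\to\Lambda(s_\infty)\quad\text{almost surely on }A. \tag{E.3}$$

Since $M_n=O(n)$, Lemma E.1 implies $s_\infty\le s_c$.

### E.2 The critical case

We show that $A_c=A\cap\{s_\infty=s_c\}$ is null. Let $\omega_n=|u_n|+|m_n-p_\infty|+n^{-1}\log n$. As $\sum u_n^2<\infty$, the Cauchy–Schwarz inequality gives $m_n-p_\infty=o(n^{-1/2})$ and $\sum_{i\le n}\omega_i=o(n^{1/2})$.

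On $A_c$, the inequality $S_{n+1}\le S_\infty$, together with (9) and (E.1), gives

$$|\delta_n|=O(|\eta_n|+\omega_n),\qquad s_n\ge s_c-O(|\eta_n|+\omega_n).$$

By Lemma E.1, $\Lambda(s_n)\ge-O(|\eta_n|+\omega_n)$. Summing (E.2), we find that $A_c$ is almost surely covered by the events $A_k\subseteq A_c$, $k\in\mathbb N$, on which

$$\log|M_n|\ge\sum_{i<n}\{\xi(s_i,\varepsilon_{i+1})-k|\eta_i|\}-o(n^{1/2}).$$

Replacing $s_i$ by $s_c$ changes this sum by a local martingale whose predictable variation is $o(n)$ on $A_c$. By stopping and Chebyshev's inequality, the change is $o(n^{1/2})$ in probability on $A_c$. Since $M_n=O(n)$, we conclude that

$$P(A_k\cap\{G_n>1\})\to0,\qquad G_n=n^{-1/2}\sum_{i<n}\{\xi(s_c,\varepsilon_{i+1})-k|\eta_i|\}. \tag{E.4}$$

By Donsker's theorem, $G_n$ converges in distribution to

$$G=B_2(1)-k\int_0^1y^{-1}|B_1(y)|\,dy,$$

where $(B_1,B_2)$ is a Brownian motion with the covariance of $(\varepsilon,\xi(s_c,\varepsilon))$. The singularity at zero is harmless, because $n^{-1/2}\sum_{1\le i\le yn}E|\eta_i|\le Cy^{1/2}$. As $\xi(s_c,\varepsilon)$ is not affine in $\varepsilon$, the variable $G$ is nondegenerate normal given $B_1$. In particular, its law is continuous and $\Pr(G>1)>0$.

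Setting any fixed number of initial errors to zero changes $G_n$ by $o(1)$. Hence $P(H\cap\{G_n>1\})\to P(H)\Pr(G>1)$ for $H\in\bigcup_N\mathcal F_N$, and by approximation for all $H\in\mathcal F_\infty$. With (E.4), this gives $P(A_k)=0$. Thus $\Lambda(s_\infty)<0$ almost surely on $A$.

### E.3 The tail sum

On $A$, for large $n$, define $q_n=m_n-S_nb_n/(t_nd_n)$, so that $q_n\to p_\infty$. We have $J_n\theta_n=t_nd_n\,x(q_n)$ and $J_{n+1}\theta_{n+1}=J_n\theta_n+x_{n+1}Y_{n+1}$. Thus $q_n$ is the sales-weighted mean price, and

$$p_{n+1}-q_n=\frac{M_n}{b_nt_nd_n},\qquad q_{n+1}-q_n=\frac{(p_{n+1}-q_n)Y_{n+1}}{t_{n+1}d_{n+1}}. \tag{E.5}$$

The exponential bound in Theorem 2 follows from (E.3) and (E.5).

Now fix $\pi$ with $d=a^*-b^*\pi>0$, and fix $0<s_-<s_+<s_c$. It suffices to show that

$$A'=A\cap\{p_\infty=\pi,\ s_-<s_\infty<s_+\}$$

is null. The variable $X_N=b_Nd_N^2t_N^2(\pi-q_N)/M_N$, set to zero when undefined, is $\mathcal F_N$-measurable. On $A'$, for large $N$, summation of (E.5) gives

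$$X_N=\sum_{j\ge0}\kappa_{Nj}Y_{N+j+1}\frac{M_{N+j}}{M_N},\qquad \kappa_{Nj}=\frac{b_Nd_N^2t_N^2}{b_{N+j}d_{N+j}d_{N+j+1}t_{N+j}t_{N+j+1}} .$$

Here $\kappa_{Nj}\to1$ for each $j$, and $\sup_j|\kappa_{Nj}|\le2$ for large $N$. We compare $X_N$ with $\Psi_N(\alpha_N)$, where

$$\Psi_N(s)=\sum_{j\ge0}(d+\varepsilon_{N+j+1})\prod_{i=1}^j(1+s\varepsilon_{N+i}).$$

For each fixed $j$, the difference between the $j$th terms tends to zero in probability on $A'$.

To control the remainders, note that $E|1+s\varepsilon|^\gamma=1+\gamma\Lambda(s)+O(\gamma^2)$ as $\gamma\downarrow0$, uniformly on $[s_-,s_+]$. Choose $\gamma\in(0,1)$ and $c>0$ for which this expectation is at most $1-2c$ throughout the interval. By (7) and subadditivity of $|\cdot|^\gamma$,

$$E(|M_{n+1}|^\gamma\mid\mathcal F_n)\le(1-c)|M_n|^\gamma$$

whenever $\Delta_n=0$, $\alpha_n\in[s_-,s_+]$, and $\beta_n+|\delta_n|$ is below a fixed threshold.

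Let $\tau_N$ be the first $n\ge N$ at which one of these conditions fails. On $A'$, we have $\tau_N=\infty$ for large $N$. Moreover,

$$E\big(|Y_{N+j+1}M_{N+j}/M_N|^\gamma;\ M_N\ne0,\ \tau_N\ge N+j\big)\le C(1-c)^j .$$

The terms of $\Psi_N(s)$ obey the same bound, uniformly in $s\in[s_-,s_+]$. Therefore

$$X_N-\Psi_N(\alpha_N)\to0\quad\text{in probability on }A'. \tag{E.6}$$

Next, $\Psi_0(s)$ has no atoms. To see this, write

$$\Psi_0(s)=d+\Psi_1(s)+\varepsilon_1\{1+s\Psi_1(s)\},$$

where $\Psi_1(s)$ is a copy of $\Psi_0(s)$ independent of $\varepsilon_1$. Given $\Psi_1(s)\neq-1/s$, the right side has a continuous law. Otherwise it equals $d-1/s\ne-1/s$. Hence $-1/s$ is not an atom, and so the first case occurs almost surely.

By the geometric bound above, the law of $\Psi_0(s)$ is weakly continuous in $s\in[s_-,s_+]$. Compactness then gives

$$\sup_{s\in[s_-,s_+]}\ \sup_{y\in\mathbb R}P(|\Psi_0(s)-y|\le\epsilon)\to0\qquad(\epsilon\downarrow0).$$

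Finally, $(X_N,\alpha_N)$ is $\mathcal F_N$-measurable, while the errors in $\Psi_N$ are independent of $\mathcal F_N$. By (E.6), the last supremum bounds $P(A')$ for every $\epsilon>0$. Thus $P(A')=0$. ∎

## Appendix F: Proof of Theorem 3

Assumption 2 holds throughout, and almost sure statements refer to $P$.

### F.1 Convergence of the mean price

**Lemma F.1.** *The sequence $m_n$ converges almost surely.*

*Proof.* At large times with $S_n\ge n^{1/2}$, (11) gives $|p_{n+1}-p^*|=O(n^{-1/5})$. Hence $|m_{n+1}-p^*|\le|m_n-p^*|+O(n^{-6/5})$.

At the other times, $|m_n-p^*|$ increases by at most $|u_n|/t_{n+1}$. Summed over such times in $[2^k,2^{k+1})$, the values $u_n^2$ total at most $C2^{k/2}$, by (2). By the Cauchy–Schwarz inequality, the corresponding increases total at most $C2^{-k/4}$.

The increases of $|m_n-p^*|$ are therefore summable, so this sequence converges. As $m_{n+1}-m_n\to0$, so does $m_n$. ∎

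### F.2 Reduction to consistency

**Lemma F.2.** *Almost surely on $\{m_n\to p^*,S_\infty=\infty\}$, we have $\theta_n\to\theta^*$.*

*Proof.* Along any subsequence on which $u_n\to0$, the price is eventually interior, and (E.1) gives $b_n\to b^*$. Fix $\kappa>0$. It follows that $|u_n|$ is bounded away from zero over the large times at which $|z_n|\ge\kappa/2$.

Put $\lambda_n=w_nu_n=1-S_n/S_{n+1}$. By (9),

$$z_{n+1}=\tilde z_n-w_n\varepsilon_{n+1},\qquad\tilde z_n=(1-\lambda_n)z_n+w_n\eta_n .$$

We have $\sum w_n^2\le1/S_0$, and $\sum\lambda_n=\infty$ because $S_\infty=\infty$. Since $\eta_n\to0$, the following hold for large $n$:

- if $|z_n|<\kappa/2$, then $|\tilde z_n|\le\kappa$;
- otherwise $|w_n\eta_n|=\lambda_n|\eta_n/u_n|\le\lambda_n|z_n|/2$, so that $|\tilde z_n|\le(1-\lambda_n/2)|z_n|$.

The function $f(z)=\{(|z|-\kappa)^+\}^2$ is convex, vanishes at zero and has a $2$-Lipschitz derivative. In both cases,

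$$E\{f(z_{n+1})\mid\mathcal F_n\}\le f(\tilde z_n)+w_n^2\le(1-\lambda_n/2)f(z_n)+w_n^2 .$$

Theorem A.1 shows that $f(z_n)$ converges and $\sum\lambda_nf(z_n)<\infty$, so the limit is zero. Letting $\kappa\downarrow0$ gives $b_n\to b^*$. Then $a_n-a^*=\eta_n+m_nz_n\to0$. ∎

### F.3 Transfer from the predictive law

**Lemma F.3.** *We have $P(\theta_n\to\theta^*,S_\infty=\infty)=0$.*

*Proof.* Fix $K>\max(b^*,1/b^*)$. On the event in question, all large times are $K$-regular and $\delta_n\to0$. Fix $N$, and let $\tau$ be the first $n\ge N$ that is not $K$-regular or has $|\delta_n|>1$. It suffices to reach a contradiction on the part of the event where $\tau=\infty$.

*Step 1: $S_n>n^{2/5}$ for all large $n$.* By Proposition 2, the process

$$|M_n|^{1/2}\exp\Big\{\sum_{i=N}^{n-1}(cS_i^{-2}-Ct_i^{-2})\Big\},$$

stopped at $\tau$, is a $Q$-supermartingale. Lemma 2 and (10) give

$$|M_n|^{1/2}\exp\{c(n-N)/S_n^2\}=O(L_n^{-1})=O(n).$$

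Hence $|M_n|\le1$ at all large times with $S_n\le2n^{2/5}$. At these times, (8) gives $S_{n+1}-S_n\le Cn^{-6/5}$. If $S_{n_0}\le n_0^{2/5}$ for a sufficiently large $n_0$, induction yields $S_n\le S_{n_0}+1$ for all $n\ge n_0$. This is impossible, which proves the claim.

By (11), $(p_{n+1}-p^*)^2=O(n^{-2/5}\log n)$. Averaging gives the same bound for $(m_n-p^*)^2$, and hence for $u_n^2$. Using also $\delta_n^2\le h_n\chi_n$, we obtain

$$\begin{gathered}S_n=O(n^{3/5}\log n),\qquad h_n+\delta_n^2=O(n^{-4/5}\log^2n),\\ \alpha_n=O(n^{-2/5}),\qquad\beta_n=O(n^{-7/5}).\end{gathered} \tag{F.1}$$

*Step 2: a sharper supermartingale.* Condition on $\mathcal F_n$ with $N\le n<\tau$, and drop the index. The innovation $e$ has law $\mathcal N(0,1+h)$ under $Q$ and $\mathcal N(\delta,1)$ under $P$. The geometric mean of these two densities is a multiple of the $\mathcal N(\mu,\sigma^2)$ density, where

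$$\mu=\frac{\delta(1+h)}{2+h},\qquad\sigma^2=\frac{2(1+h)}{2+h}\in[1,2].$$

The multiple is at most $\exp\{-\delta^2/(8+4h)\}$. For $e\sim\mathcal N(\mu,\sigma^2)$, inequality (A.1) gives

$$E|1+\alpha e+\beta e^2|^{1/2}\le\exp\{\alpha\mu/2-\alpha^2/8+C(\beta+\alpha^3)\}.$$

Multiplying the two bounds and completing the square,

$$E_P\{(|M_{n+1}|L_{n+1})^{1/2}\mid\mathcal F_n\}\le(|M_n|L_n)^{1/2}\exp\{-(\alpha_n-\delta_n)^2/8+\zeta_n\},$$

where $\zeta_n=C(h_n\delta_n^2+h_n\alpha_n|\delta_n|+\beta_n+\alpha_n^3)$.

Dividing $(|M_n|L_n)^{1/2}$ by the product of the preceding exponential factors, and stopping at $\tau$, gives a nonnegative $P$-supermartingale. It is almost surely bounded. Since $\sum\zeta_n<\infty$ by (F.1),

$$|M_n|L_n\exp\Big\{\frac14\sum_{i=N}^{n-1}(\alpha_i-\delta_i)^2\Big\}=O(1). \tag{F.2}$$

*Step 3: the sum in (F.2) diverges.* Discarding the exponential in (F.2) gives $|M_n|=O\{(t_nS_n)^{1/2}e^{-\chi_n/2}\}$. Now use (8), the inequality $S_nz_n^2\le\chi_n$, (11) and (F.1):

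$$t_n^{1/2}|u_nz_n|=O\{\chi_n^{1/2}e^{-\chi_n/2}+(S_n\chi_n/t_n)^{1/2}\}=O(1).$$

As $\alpha_n>0$, (9) implies

$$\alpha_n-\delta_n\ge\eta_n-O(n^{-1/2}).$$

By Theorem A.2, almost surely for every $y$, the sum of $1/n$ over the times with $n^{1/2}\eta_n>y$ is infinite. Hence $\sum(\alpha_n-\delta_n)^2=\infty$.

*Step 4: conclusion.* By (F.2), $|M_n|L_n\to0$, so $M_n^2=o(t_nS_n)$. From (8) and (F.1),

$$\frac{S_{n+1}-S_n}{S_n}\le\frac{C(M_n^2+S_n^2)}{t_n^2S_n}=o(n^{-1}).$$

Thus $\log S_n=o(\log n)$, which contradicts Step 1. ∎

## Appendix G: Proof of Theorem 4

Almost surely $\theta_n\neq0$ for all $n$, and (1) becomes

$$\theta_{n+1}=\theta_n+\frac{e_{n+1}}{\|\theta_n\|}J_{n+1}^{-1}\theta_n. \tag{G.1}$$

Let $\lambda_n$ be the smallest eigenvalue of $J_n$, and let $\varphi_n$ be a unit eigenvector for it, chosen as a measurable function of $J_n$. Put $Z_n=|\varphi_n^T\theta_n|$.

Work under $Q$ on the event $\{\lambda_n\to\infty\}$. By (4), $\theta_n\to\theta\neq0$. Hence $J_n/n$ converges to the rank-one matrix $\theta\theta^T/\|\theta\|^2$, and $\varphi_n^Tx_{n+1}\to0$.

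If an eigenvector of $J_n$ were orthogonal to $\theta_n$, then by (G.1) it would keep both this property and its eigenvalue forever. This cannot happen on our event. Thus $J_n$ has simple eigenvalues $\lambda_n=\mu_1<\cdots<\mu_k$, and the coordinates $y_j$ of $x_{n+1}$ in its eigenbasis are all nonzero.

The secular equation for a rank-one update (Golub, 1973) gives $\mu_1<\lambda_{n+1}<\mu_2$ and

$$\Gamma_n:=\frac{y_1^2}{\lambda_{n+1}-\lambda_n}=1+\sum_{j>1}\frac{y_j^2}{\mu_j-\lambda_{n+1}}\ge1+\frac{1-y_1^2}{\operatorname{tr}J_n}.$$

In particular, $\Gamma_n\ge1+0.9/n$ for large $n$.

The vector with coordinates $y_j/(\mu_j-\lambda_{n+1})$ is parallel to $\varphi_{n+1}$. Its inner product with $x_{n+1}$ is $-1$, and its norm is at least $\Gamma_n/|y_1|$. Hence $|\varphi_{n+1}^T\theta_n|\le Z_n/\Gamma_n$, and (G.1) yields

$$Z_{n+1}\le\Big|1+\frac{e_{n+1}}{\lambda_{n+1}\|\theta_n\|}\Big|\frac{Z_n}{\Gamma_n}.$$

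By (A.1), $E(Z_{n+1}^{1/2}\mid\mathcal F_n)\le(1+0.9/n)^{-1/2}Z_n^{1/2}$ for large $n$. Theorem A.1, applied to $n^{1/3}Z_n^{1/2}$, gives $Z_n=O(n^{-2/3})$. Then

$$\lambda_{n+1}-\lambda_n\le y_1^2=O(n^{-4/3}),$$

which contradicts $\lambda_n\to\infty$. This proves the first assertion.

Consequently $\Sigma=\lim J_n^{-1}$ is almost surely nonzero. Suppose that $x_n$ has a limit $x_\infty$. Since

$$\sum_{i\le n}x_i^T\Sigma x_i\le\sum_{i\le n}x_i^TJ_i^{-1}x_i\le\log\frac{\det J_n}{\det J_0}=O(\log n),$$

we have $\Sigma x_\infty=0$. By (4), given $\mathcal F_\infty$, the parameter $\theta$ then has a nondegenerate normal component orthogonal to $x_\infty$. It is almost surely not parallel to $x_\infty$, and Fubini's theorem gives the second assertion. ∎
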